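\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SSS}{\mathrm{SS}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbf U}
\newcommand{\f}{\mathbf f}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathbf K}
\newcommand{\J}{\mathbf J}
\newcommand{\X}{\mathbf X}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\lb}{\lambda^{\bullet}}
\newcommand{\Db}{D^{\bullet}}

\title[Tensor products and one extra vertex]{Tensor Products, Perverse Sheaves, and One Extra Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

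\begin{abstract}
We give a short proof of Li's theorem on Zheng's perverse sheaves. Before localization, these sheaves form the canonical basis of a Verma module tensored with simple integrable modules, and those removed by localization can be recognized from either their supports or their singular supports. We derive the first statement from a two-term identity involving a fundamental module of a graph with one extra vertex. The second then needs no count of the components of tensor product varieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite loop-free graph $\Gamma$ and write $\U$ for its quantum group. For a dominant weight $\lambda$, write $V_\lambda=M_\lambda/T_\lambda$ for the simple quotient of the Verma module. Dominant weights $\lambda^1,\dots,\lambda^N$ give two modules
\[
M_{\lb}=M_{\lambda^N}\otimes V_{\lambda^{N-1}}\otimes\cdots\otimes V_{\lambda^1},
\qquad
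V_{\lb}=V_{\lambda^N}\otimes V_{\lambda^{N-1}}\otimes\cdots\otimes V_{\lambda^1}.
\]

Zheng \cite{Zheng} realized tensor products of simple integrable modules by localizing a class $\mathcal P$ of simple perverse sheaves on framed representation spaces. Li \cite[Section 8.2]{Li} determined what $\mathcal P$ is before localization. His theorem has five parts.
(1) The crystal $\mathcal P$ is the crystal of $M_{\lb}$.
(2) The sheaves in $\mathcal P$ correspond to the irreducible components of a tensor product variety $\mathbf\Pi$, compatibly with singular supports.
(3) The span of $\mathcal P$ is $M_{\lb}$, and $\mathcal P$ is its canonical basis.
(4) The stability conditions defined by supports and by singular supports agree.
(5) Localization yields $V_{\lb}$ with its canonical basis.
Zheng's original class is the case $\lambda^N=0$.

Li's proof first maps $M_{\lb}$ onto the span of $\mathcal P$, using higher Serre relations. To get injectivity, it computes the dimension and the crystal of $\mathbf\Pi$. It then matches the components with $\mathcal P$, by semicanonical bases or by a filtration of $\mathcal P$. The bases are identified by comparing bilinear forms, and (4) takes a further count.

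The closest later works are algebraic. Fang and Lan \cite{FL25b} realize $V_{\lambda^2}\otimes V_{\lambda^1}$ inside a simple module of the framed graph in three steps. They show that a certain submodule is spanned by canonical basis elements, construct an isomorphism from the comultiplication, and then compare the bases. Fang and He \cite{FH26a} prove the version with a Verma factor. Categorical treatments of $V_{\lb}$ are given in \cite{W15,FL23}, and characteristic cycles are studied in \cite{FL25a}.

We prove all five parts, for every $\Gamma$ and $N$. Add to $\Gamma$ a single vertex $o$, joined to each vertex $i$ by $(i,\lambda)$ edges. Let $\eta$ be the highest weight vector of the fundamental module at $o$. For $z=xF_oy$ with $x,y\in\U^-$, the comultiplication gives
\[
z\cdot(1\otimes\eta)=v^{-1}z\otimes\eta+x\cdot(y\otimes F_o\eta),
\]
and the last term lies in $M_0\otimes V_\lambda$. Extend this linearly and let $z$ be a canonical basis element. At $v=\infty$ the left side is a pure tensor, by Kashiwara's tensor product rule, while the first term on the right vanishes. So the last term is a canonical basis element. This one observation gives the isomorphism, the bases and the crystals together. It uses no bilinear form, positivity, higher Serre relation or dimension count. Iterating it proves (1), (3) and (5); see Theorem \ref{main-K}.

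Parts (2) and (4) are Theorems \ref{main-Y} and \ref{main-S}. For these we use, as Li does, the theorems of Lusztig and of Kashiwara and Saito on singular supports for unframed graphs. They are stated in Section \ref{nilpotent}. From \cite{Li} we take only definitions.

Several ingredients have earlier sources. Replacing a framing by one vertex is Crawley-Boevey's device \cite{CB}, which Webster \cite{W12} applied to categorified tensor products. Finding $V_\lambda$ in degree one of an enlarged algebra goes back to Rosso; see \cite{F12}. The use of $V_{\zeta+\mu}\to V_\zeta\otimes V_\mu$ to compare canonical bases appears in \cite[Chapters 25, 27]{L93}. Our map $\rho$ below is a relative of the comultiplication maps of \cite{FL25b,FH26a}, and highest weights supported on new vertices are also used in \cite{FH26b}. The contribution here is the reduction of the theorem to the displayed identity, together with the short treatment of $\mathbf\Pi$ that this allows.

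\tableofcontents

\section{Preliminaries}

\subsection{Quantum groups}

Let $I$ be the set of vertices of $\Gamma$ and $H$ the set of oriented edges $h:h'\to h''$, with reversal $h\mapsto\bar h$. Let $\X=\Hom(\mathbb Z[I],\mathbb Z)$ be the weight lattice, $(i,\lambda)$ the pairing, and $\X^+$ the set of dominant weights. Elements of $\mathbb Z[I]$ define weights through the Cartan matrix. The $\mathbb Q(v)$-algebra $\U$ has generators $E_i,F_i,K_i^{\pm1}$, and
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i.
\]

We write $\f$ for $\U^-$, $\theta_i$ for its generators, $|x|\in\mathbb N[I]$ for the degree, and $\B$ for the canonical basis. A \emph{monomial} is a product of divided powers $\theta_i^{(n)}$. Monomials and elements of $\B$ are bar-invariant, and they have the same span over $\A=\mathbb Z[v,v^{-1}]$.

The anti-automorphism $*$ fixing the $\theta_i$ permutes $\B$, and the subspaces $\theta_i^n\f$ and $\f\theta_i^n$ are spanned by subsets of $\B$ \cite[14.3.2, 14.4.3]{L93}. For $b\in\B$ put
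\[
\e_i(b)=\max\{n\mid b\in\theta_i^n\f\},\qquad
\e_i^*(b)=\max\{n\mid b\in\f\theta_i^n\}=\e_i(b^*).
\]

Define ${}_ir:\f\to\f$ by ${}_ir(\theta_j)=\delta_{ij}$ and ${}_ir(xy)={}_ir(x)y+v^{(i,|x|)}x\,{}_ir(y)$. Let $r_i$ be its conjugate by $*$, and let ${}_i\bar r,\bar r_i$ be the conjugates of these two maps by the bar involution. Every Verma module $M_\lambda$ is identified with $\f$, with $F_i$ acting by left multiplication. By \cite[3.1.6, 1.2.14]{L93}, on $M_0$ we have
\begin{equation}\label{E}
E_ix=\frac{\bar r_i(x)-v^{(i,|x|)-2}\,{}_i\bar r(x)}{v-v^{-1}}.
\end{equation}

For $\lambda\in\X^+$ we have $T_\lambda=\sum_i\f\theta_i^{(i,\lambda)+1}$, and every nonzero integrable quotient of $M_\lambda$ is $V_\lambda$. Let $\eta_\lambda\in V_\lambda$ be the image of $1$. The map $b\mapsto b\eta_\lambda$ is a bijection from $\B\setminus T_\lambda$ onto the canonical basis $B(\lambda)$ of $V_\lambda$ \cite[14.4.11]{L93}.

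Suppose that $\Gamma$ is a full subgraph of $\Gamma'$, and mark the objects attached to $\Gamma'$ with primes. Then $\U\subset\U'$ and $\B=\B'\cap\f$. If a dominant weight $\lambda'$ extends $\lambda$, then $V_\lambda=\f\eta_{\lambda'}\subset V'_{\lambda'}$ and $B(\lambda)\subset B'(\lambda')$.

\subsection{Crystals}

Consider a $\mathbb Q(v)$-space with a chosen basis. A vector is \emph{integral} if its coordinates lie in $\A$. The \emph{lattice} consists of the vectors whose coordinates are regular at $v=\infty$. We write $m\equiv m'$ if the coordinates of $m-m'$ vanish at $v=\infty$. In a tensor product these terms refer to the basis of \emph{pure tensors}, by which we mean tensors of basis elements.

Kashiwara's operators $\te_i,\tf_i$ are defined on integrable modules, where they commute with all $\U$-homomorphisms. They are also defined on $\f$, in terms of ${}_ir$ and left multiplication by $\theta_i$. We use the following facts from \cite{K91,GL}; see also \cite[Part III]{L93}.

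\begin{enumerate}
\item[(C1)] The operators preserve the lattices of $\f$ and $V_\lambda$, and at $v=\infty$ they make $\B$ and $B(\lambda)$ into crystals. These lattices and crystals are generated from $1$ and $\eta_\lambda$ by the $\tf_i$. The bijection $\B\setminus T_\lambda\to B(\lambda)$ commutes with the $\te_i$.
\item[(C2)] For $b\in\B$ we have $\e_i(b)=\max\{n\mid\te_i^nb\neq0\}$. If $\e_i(b)=0$, then $\theta_i^{(n)}b\in\tf_i^nb+\theta_i^{n+1}\f$, where $\tf_i^nb\in\B$ is computed in the crystal.
\item[(C3)] The operators preserve the lattice of $V_\zeta\otimes V_\mu$. At $v=\infty$ they act on a pure tensor $b\otimes c$ through one factor. For $\tf_i$ this factor is $c$ exactly when $\varphi_i(c)>\e_i(b)$. For $\te_i$ it is $c$ exactly when $\varphi_i(c)\geq\e_i(b)$.
\end{enumerate}
Here $\e_i(b)$ and $\varphi_i(c)$ are the numbers of times that $\te_i$ can be applied to $b$ and $\tf_i$ to $c$.

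The rule in (C3) also defines the crystals of our other tensor products. In the convention of \cite{KS,Li}, the factors of such a crystal are written in reverse order. Thus the crystal of $M_{\lb}$ is
\begin{equation}\label{crystal}
B(\lambda^1)\otimes\cdots\otimes B(\lambda^{N-1})\otimes B(\lambda^N,\infty),
\end{equation}
where $B(\lambda,\infty)$ is $\B$ with the weights of $M_\lambda$. In all these crystals $\e_i$ is determined by $\te_i$ as above. So a weight-preserving injection that commutes with the $\te_i$ and $\tf_i$ is a strict embedding of crystals.

The following consequence of the tensor product rule is standard.

\begin{lem}\label{Cartan}
Let $\mu\in\X^+$. For each $b\in\B$ there is a pure tensor $\kappa(b)$ in $M_0\otimes V_\mu$ with $b\cdot(1\otimes\eta_\mu)\equiv\kappa(b)$. The map $\kappa$ is injective and commutes with the $\te_i$ and $\tf_i$.
\end{lem}

\begin{proof}
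The action of $\f$ on $M_\zeta\otimes V_\mu$ does not depend on $\zeta$, by the formula for $\Delta F_i$. Fix a bound on the degrees and take all $(i,\zeta)$ larger than it. Within the bound, (C1) identifies $\f$ with $V_\zeta$ and with $V_{\zeta+\mu}$, including the bases and the crystal operators on them. It therefore suffices to treat the homomorphism
\[
V_{\zeta+\mu}\to V_\zeta\otimes V_\mu,\qquad \eta_{\zeta+\mu}\mapsto\eta_\zeta\otimes\eta_\mu.
\]
It commutes with Kashiwara's operators. By (C1) and (C3) it preserves lattices and induces a map $\kappa$, commuting with the $\te_i$ and $\tf_i$, whose values are pure tensors or zero.

Given $b\in B(\zeta+\mu)$, choose a product of $\te_i$'s carrying $b$ to $\eta_{\zeta+\mu}$. It carries $\kappa(b)$ to $\eta_\zeta\otimes\eta_\mu$, so $\kappa(b)\ne0$. If $\kappa(b')=\kappa(b)$, the same product carries $b'$ to a nonzero element of degree zero, that is, to $\eta_{\zeta+\mu}$. Hence $b'=b$.
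\end{proof}

\subsection{Based modules}

We call a weight module $M$ \emph{based} if it has a chosen basis $B$ of weight vectors in which the $E_i^{(n)}$ and $F_i^{(n)}$ have bar-invariant matrix entries in $\A$. Examples are $(M_\lambda,\B)$ and $(V_\lambda,B(\lambda))$. We recall the canonical basis of $M\otimes V_\lambda$ from \cite[27.3]{L93} and \cite{BW}. The construction does not need $M$ to be integrable.

For a monomial $x$ and $m\in M$, the comultiplication gives
\begin{equation}\label{triangular}
x\cdot(m\otimes\eta_\lambda)\in m\otimes x\eta_\lambda+\sum\A\,(x'm\otimes x''\eta_\lambda),
\end{equation}
where $x',x''$ run over monomials with $|x'|+|x''|=|x|$ and $|x'|\neq0$. By induction on $|x|$, the vectors $x\cdot(b\otimes\eta_\lambda)$ with $b\in B$ span the integral vectors over $\A$.

Lusztig's antilinear involution $\Psi$, defined by the quasi-$R$-matrix, commutes with the $E_i,F_i$ and fixes each $b\otimes\eta_\lambda$. It is thus the unique antilinear map fixing all the vectors $x\cdot(b\otimes\eta_\lambda)$. By \eqref{triangular}, it is integral, and unitriangular with respect to the degree of the second factor.

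Hence, by \cite[24.2.1]{L93}, each pure tensor $b\otimes c$ is congruent to a unique integral $\Psi$-fixed vector $b\diamond c$. These vectors form the \emph{canonical basis}, and they make $M\otimes V_\lambda$ based. We give them the crystal structure of the pure tensors. Iteration defines the canonical bases of $M_{\lb}$ and $V_{\lb}$.

A \emph{based embedding} is a $\U$-linear map that sends basis injectively into basis and commutes there with the $\te_i,\tf_i$ for $i\in I$. Such a map respects integral forms and involutions. The next lemma is routine; the same argument is used in \cite[Section 2.3]{FH26b}.

\begin{lem}\label{functorial}
Let $\Gamma$ be a full subgraph of $\Gamma'$ and let $\lambda'$ be a dominant extension of $\lambda$. Let $(M,B)$ and $(M',B')$ be based modules over $\U$ and $\U'$. Let $\phi:M\to M'$ be $\U$-linear, with $\phi(B)\subset B'\cup\{0\}$. Then
\[
\phi\otimes1:M\otimes V_\lambda\to M'\otimes V'_{\lambda'}
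\]
sends $b\diamond c$ to $\phi(b)\diamond c$, where $0\diamond c=0$. If $\phi$ is a based embedding, so is $\phi\otimes1$.
\end{lem}

\begin{proof}
The map sends $x\cdot(b\otimes\eta_\lambda)$ to $x\cdot(\phi(b)\otimes\eta_{\lambda'})$, so it commutes with $\Psi$. It sends pure tensors to pure tensors or zero. The image of $b\diamond c$ is therefore integral, $\Psi$-fixed and congruent to $\phi(b)\otimes c$. The last assertion follows from the rule in (C3).
\end{proof}

\section{A class of based $\U$-modules}

\subsection{One extra vertex}

Fix $\lambda\in\X^+$. Let $\Gamma'$ be obtained from $\Gamma$ by adding a vertex $o$ and $(i,\lambda)$ edges between $o$ and each $i\in I$. We regard $\f'=M'_0$ as a $\U$-module by restriction. The span $\f\theta_o\f$ is the whole part of $\f'$ of degree one in $o$. So it is a $\U$-submodule spanned by a subset of $\B'$.

\begin{lem}\label{Verma}
The map $x\mapsto x\theta_o$ is a based embedding $M_\lambda\to\f'$.
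\end{lem}

\begin{proof}
The vector $\theta_o$ has weight $\lambda$ for $\U$ and is killed by the $E_i$ with $i\in I$, so the map is $\U$-linear. For $b\in\B$, (C2) gives $\theta_ob=\tf_ob$ for degree reasons. Applying $*$, we see that $b\mapsto b\theta_o$ maps $\B$ injectively into $\B'$. For $i\in I$, right multiplication by $\theta_o$ commutes with ${}_ir$ and with left multiplication by $\theta_i$, hence with $\te_i$ and $\tf_i$.
\end{proof}

Let $\varpi$ be the weight of $\Gamma'$ with $(o,\varpi)=1$ and $(i,\varpi)=0$ for $i\in I$. Put $\eta=\eta_\varpi\in V'_\varpi$. Then $\eta$ spans a trivial $\U$-module.

The vector $F_o\eta$ is nonzero and generates an integrable highest weight $\U$-module of highest weight $\lambda$. We identify this module with $V_\lambda$, so that $\eta_\lambda=F_o\eta$. Since $b\eta_\lambda=(b\theta_o)\eta$, Lemma \ref{Verma} gives $B(\lambda)\subset B'(\varpi)$. This inclusion comes from a $\U$-homomorphism, so it commutes with $\te_i,\tf_i$ for $i\in I$. Thus
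\[
M_0\otimes V_\lambda\subset M'_0\otimes V'_\varpi
\]
is a $\U$-submodule. Its pure tensors are pure tensors of the larger module, with the same crystal operators for $i\in I$.

\begin{prop}\label{key}
There is a bijective based embedding
\[
\psi:M_0\otimes V_\lambda\to\f\theta_o\f,\qquad
x\cdot(y\otimes\eta_\lambda)\mapsto x\theta_oy\quad(x,y\in\f).
\]
For every left ideal $J$ of $\f$, it maps $J\otimes V_\lambda$ onto $\f\theta_oJ$.
\end{prop}

\begin{proof}
Define $\rho:\f\theta_o\f\to M'_0\otimes V'_\varpi$ by
\begin{equation}\label{rho}
\rho(z)=z\cdot(1\otimes\eta)-v^{-1}z\otimes\eta.
\end{equation}
The first term is the restriction of a $\U'$-homomorphism defined on $M'_\varpi$. Moreover $M'_\varpi=M'_0$ as $\U$-modules, because $\varpi$ vanishes on $I$. The second term is $\U$-linear because $\eta$ spans a trivial module. So $\rho$ is $\U$-linear.

For $y\in\f$ we have $y\cdot(1\otimes\eta)=y\otimes\eta$ and
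\[
F_o\cdot(y\otimes\eta)=v^{-1}\theta_oy\otimes\eta+y\otimes\eta_\lambda.
\]
Hence $\rho(\theta_oy)=y\otimes\eta_\lambda$, and therefore
\[
\rho(x\theta_oy)=x\cdot(y\otimes\eta_\lambda).
\]
It follows that the image of $\rho$ is $M_0\otimes V_\lambda$, and that $\rho$ takes monomials to integral $\Psi$-fixed vectors. So $\rho$ preserves integrality and intertwines the bar involution with $\Psi$.

Let $b\in\B'\cap\f\theta_o\f$. Then $\rho(b)$ is integral and $\Psi$-fixed. By \eqref{rho} and Lemma \ref{Cartan} for $(\Gamma',\varpi)$,
\[
\rho(b)\equiv b\cdot(1\otimes\eta)\equiv\kappa(b).
\]
Since $\rho(b)$ lies in $M_0\otimes V_\lambda$, so does the pure tensor $\kappa(b)=b_1\otimes c$. Thus $\rho(b)=b_1\diamond c$. As $\kappa$ is injective and commutes with the crystal operators, $\rho$ is a based embedding onto $M_0\otimes V_\lambda$. Put $\psi=\rho^{-1}$.

Finally, \eqref{triangular} shows that $J\otimes V_\lambda$ is spanned by the vectors $x\cdot(y\otimes\eta_\lambda)$ with $y\in J$. This gives the last assertion.
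\end{proof}

\begin{rem}
Let $\Gamma$ be a single vertex $i$ and let $(i,\lambda)=1$, so that $\Gamma'$ has type $A_2$. Then $\rho(\theta_o\theta_i)=\theta_i\otimes\eta_\lambda$ and $\rho(\theta_i\theta_o)=1\otimes F_i\eta_\lambda+v^{-1}\theta_i\otimes\eta_\lambda$.
\end{rem}

\subsection{The module $\K$}\label{moduleK}

Fix $\lambda^1,\dots,\lambda^N\in\X^+$; zero weights are allowed. Form $\hat\Gamma$ from $\Gamma$ by adding vertices $o_1,\dots,o_N$, with $(i,\lambda^a)$ edges between $i$ and $o_a$. Objects attached to $\hat\Gamma$ carry a hat. We regard $\hat\f=\hat M_0$ as a $\U$-module and set
\[
\K=\f\theta_{o_1}\f\theta_{o_2}\cdots\f\theta_{o_N},\qquad
\J=\sum_{i\in I}\hat\f\theta_i.
\]
Let $T_{\lb}=T_{\lambda^N}\otimes V_{\lambda^{N-1}}\otimes\cdots\otimes V_{\lambda^1}$ be the kernel of $M_{\lb}\to V_{\lb}$.

\begin{prop}\label{iterate}
There is a based embedding $\Phi:M_{\lb}\to\hat\f$ with image $\K$ such that $\Phi^{-1}(\J)=T_{\lb}$. In particular, $\K$ is spanned by $\K\cap\hat\B$.
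\end{prop}

\begin{proof}
For $N=1$, take $\Phi(x)=x\theta_{o_1}$, as in Lemma \ref{Verma}. Put $J=\sum_i\f\theta_i$. By Proposition \ref{key}, $x\theta_{o_1}\in\J$ if and only if $x\cdot(1\otimes\eta_{\lambda^1})\in J\otimes V_{\lambda^1}$. By \eqref{triangular}, this means $x\eta_{\lambda^1}=0$.

For $N>1$, let $\Gamma_2$ be $\hat\Gamma$ with $o_1$ deleted. Let $\Phi_2:M\to\f_2$ and $\J_2\subset\f_2$ be the embedding and the left ideal attached by induction to $\lambda^2,\dots,\lambda^N$. Extend $\lambda^1$ by zero to a dominant weight $\mu$ of $\Gamma_2$. The graph obtained from $(\Gamma_2,\mu)$ by adding one vertex is $\hat\Gamma$. Define $\Phi$ as the composite
\[
M_{\lb}=M\otimes V_{\lambda^1}
\xrightarrow{\ \Phi_2\otimes1\ }\f_2\otimes V_\mu
\xrightarrow{\ \psi\ }\f_2\theta_{o_1}\f_2\subset\hat\f.
\]
It is a based embedding by Lemma \ref{functorial} and Proposition \ref{key}. It sends $x\cdot(m\otimes\eta_{\lambda^1})$ to $x\theta_{o_1}\Phi_2(m)$ for $x\in\f$, so its image is $\K$.

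The part of $\J$ of degree one in $o_1$ is $\f_2\theta_{o_1}\J_2=\psi(\J_2\otimes V_\mu)$. Hence $\Phi^{-1}(\J)=\Phi_2^{-1}(\J_2)\otimes V_{\lambda^1}=T_{\lb}$.
\end{proof}

\section{Geometric study of $M_{\lb}$}

\subsection{Perverse sheaves on $\E_\Omega(V)$}

We recall Lusztig's construction for an arbitrary loop-free graph. For a finite-dimensional complex space $V$ graded by the vertices, put $\E(V)=\bigoplus_{h}\Hom(V_{h'},V_{h''})$. An orientation $\Omega$ singles out the summand $\E_\Omega(V)$ indexed by $h\in\Omega$. For $X\in\E(V)$ and a vertex $j$, set
\[
\e_j(X)=\dim\Bigl(V_j\Big/\sum_{h''=j}\operatorname{im}X_h\Bigr),\qquad
\e_j^*(X)=\dim\bigcap_{h'=j}\ker X_h.
\]

A \emph{word} $w$ is a sequence of pairs $(j_1,n_1),\dots,(j_m,n_m)$, where the $j_k$ are vertices and $n_k\geq1$. We abbreviate $(j,1)$ to $j$ and put $\theta_w=\theta_{j_1}^{(n_1)}\cdots\theta_{j_m}^{(n_m)}$. A graded flag $V=V^0\supset\cdots\supset V^m=0$ has type $w$ if $V^{k-1}/V^k$ has dimension vector $n_kj_k$.

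Consider the smooth variety of pairs formed by $X\in\E_\Omega(V)$ and an $X$-invariant flag of type $w$. Let $L_w$ be the direct image on $\E_\Omega(V)$ of its constant perverse sheaf. The following results are in \cite{L91} and \cite[Chapters 9--14]{L93}.

\begin{enumerate}
\item[(L1)] Each $L_w$ is a direct sum of shifted simple perverse sheaves. The simple sheaves $P_b$ that occur are indexed by the $b\in\B$ of degree $\dim V$. If $P_b[n]$ is given the class $v^nb$, then $L_w$ has class $\theta_w$, and Verdier duality induces the bar involution.
\item[(L2)] The shifted induction functor $\mathcal F_j^{(n)}$, which adds an $n$-dimensional quotient at $j$, induces left multiplication by $\theta_j^{(n)}$. The shifted restriction functors ${}_j\mathcal R$ and $\mathcal R_j$, which remove a one-dimensional quotient and subspace at $j$, induce ${}_j\bar r$ and $\bar r_j$.
\item[(L3)] The Fourier transforms that change $\Omega$ preserve the labels $b$. If $j$ is a sink, the minimum of $\e_j$ on the support of $P_b$ is $\e_j(b)$. If $j$ is a source, the minimum of $\e_j^*$ on the support is $\e_j^*(b)$.
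\end{enumerate}

\subsection{Perverse sheaves on $\E_\Omega(V,D)$}\label{framed}

We now give the definitions of \cite{Li}. Let $V$ and $D=D^1\oplus\cdots\oplus D^N$ be $I$-graded spaces with $\dim V=\nu$ and $\dim D_i^a=(i,\lambda^a)$. Put $\check D^a=D^{a+1}\oplus\cdots\oplus D^N$ and $\lambda=\sum_a\lambda^a$. The framed graph has, for each $i\in I$, one new vertex carrying $D_i$ and joined to $i$ by one edge. Its representation space is
\[
\E(V,D)=\E(V)\oplus\Hom(D,V)\oplus\Hom(V,D),
\]
with points $X=(x,p,q)$, where all maps are graded. Fix an orientation $\Omega$ of the framed graph.

Let $\underline{\mathbf a}=w_1d^1\cdots w_Nd^N$, where the $w_a$ are words in $I$. In a flag of type $\underline{\mathbf a}$ in $V\oplus D$, the letters of $w_a$ lower the $V$-part as above, and the symbol $d^a$ lowers the $D$-part from $\check D^{a-1}$ to $\check D^a$. (In \cite{Li} this step is taken one vertex at a time, which gives the same variety.) Invariant flags of this type define a complex $L_{\underline{\mathbf a}}$ on $\E_\Omega(V,D)$ in the same way as $L_w$.

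Let $\mathcal P_{V,\Db}$ be the set of simple perverse sheaves occurring in the $L_{\underline{\mathbf a}}$, and let $\mathcal Q_{V,\Db}$ be the category of finite direct sums of their shifts. Let $\mathcal P_{\Db}$ be the union of these sets over all $\nu$, and $\mathcal K_{\Db}$ the $\mathbb Q(v)$-space with basis $\mathcal P_{\Db}$. In degree $\nu$ it carries the operators
\begin{equation}\label{action}
F_i=\mathcal F_i^{(1)},\qquad K_i=v^{(i,\lambda-\nu)},\qquad
E_i=\frac{\mathcal R_i-v^{(i,\nu-\lambda)-2}\,{}_i\mathcal R}{v-v^{-1}}.
\end{equation}

The crystal on $\mathcal P_{\Db}$ is defined as follows. The weight of $P\in\mathcal P_{V,\Db}$ is $\lambda-\nu$. The number $\e_i(P)$ is the minimum of $\e_i$ on the support of $P$, after a Fourier transform making $i$ a sink. If $\e_i(P)=0$, then $\tf_i^nP$ is the simple summand of $\mathcal F_i^{(n)}P$ with $\e_i=n$.

The subcategory $\mathcal N_{V,\Db}$ consists of the sums of shifts of those $P\in\mathcal P_{V,\Db}$ that satisfy the \emph{local condition}: for some $i\in I$, after a Fourier transform making $i$ a source, $\e_i^*>0$ on the whole support of $P$. Localization removes these sheaves. Its Grothendieck space $\mathcal L_{\Db}$ is the quotient of $\mathcal K_{\Db}$ by their span, and $\mathcal B_{\Db}$ denotes the set of nonzero images of elements of $\mathcal P_{\Db}$.

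\subsection{The Grothendieck group $\mathcal K_{\Db}$}\label{dictionary}

Let $\hat V$ be $V$ together with a line $\C_{o_a}$ at each new vertex of $\hat\Gamma$. Choose a basis of $D_i^a$ indexed by the edges between $i$ and $o_a$. Splitting $p$ into columns and $q$ into rows gives
\[
\E(V,D)=\hat\E(\hat V),\qquad \E_\Omega(V,D)=\hat\E_{\hat\Omega}(\hat V),
\]
where $\hat\Omega$ orients every new edge at $i$ as $\Omega$ orients the framing edge at $i$. For $i\in I$, the functions $\e_i,\e_i^*$ are the same on both sides. So are the Fourier transforms, and the diagrams and shifts defining $\mathcal F_i^{(n)}$, ${}_i\mathcal R$ and $\mathcal R_i$.

For a graded subspace $U\subset V$, the subspace $U\oplus\check D^a$ is $X$-invariant if and only if $U\oplus\C_{o_{a+1}}\oplus\cdots\oplus\C_{o_N}$ is. Indeed, both conditions say that $U$ is $x$-invariant, $p(\check D^a)\subset U$ and $q(U)\subset\check D^a$. So invariant flags of type $\underline{\mathbf a}$ are the same as invariant flags in $\hat V$ of type
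\[
w=w_1o_1w_2o_2\cdots w_No_N,
\]
and $L_{\underline{\mathbf a}}=L_w$. We call such words $w$ \emph{admissible}.

By (L1), $\mathcal P_{\Db}$ consists of the $P_b$ for which $b\in\hat\B$ occurs in some $\theta_w$ with $w$ admissible. These monomials span $\K$, and $\K$ is spanned by part of $\hat\B$ by Proposition \ref{iterate}. Therefore
\begin{equation}\label{P}
\mathcal P_{\Db}=\{P_b\mid b\in\K\cap\hat\B\},\qquad \mathcal K_{\Db}=\K.
\end{equation}
We can now prove parts (1), (3) and (5) of Li's theorem.

\begin{thm}\label{main-K}
\begin{enumerate}
\item[(a)] The operators \eqref{action} make $\mathcal K_{\Db}$ a $\U$-module isomorphic to $M_{\lb}$. The isomorphism identifies $\mathcal P_{\Db}$ with the canonical basis. In particular, it identifies the $\A$-forms, and Verdier duality with $\Psi$.
\item[(b)] It identifies the crystal $\mathcal P_{\Db}$ with the crystal \eqref{crystal}.
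\item[(c)] The sheaves satisfying the local condition span $T_{\lb}$. The induced isomorphism $\mathcal L_{\Db}\simeq V_{\lb}$ identifies $\mathcal B_{\Db}$ with the canonical basis.
\end{enumerate}
\end{thm}

\begin{proof}
We use \eqref{P} and the map $\Phi$ of Proposition \ref{iterate}. Since $(i,\dim\hat V)=(i,\nu-\lambda)$, (L2) and \eqref{E} show that \eqref{action} is the action of $\U$ on $\K\subset\hat M_0$. This proves (a).

By (L3), $\e_i(P_b)=\e_i(b)$. By (L2) and (C2), the crystal operators on $\mathcal P_{\Db}$ are then those of $\hat\B$. This proves (b).

Again by (L3), $P_b$ satisfies the local condition if and only if
\begin{equation}\label{local}
\e_i^*(b)>0\quad\text{for some }i\in I.
\end{equation}
The elements of $\hat\B$ satisfying \eqref{local} span $\J$, so those in $\K$ span $\K\cap\J=\Phi(T_{\lb})$. By repeated use of Lemma \ref{functorial}, the projection $M_{\lb}\to V_{\lb}$ sends $b\diamond c_{N-1}\diamond\cdots\diamond c_1$ to $(b\eta_{\lambda^N})\diamond c_{N-1}\diamond\cdots\diamond c_1$. This proves (c).
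\end{proof}

\section{Singular supports and stability conditions}

\subsection{Lusztig's varieties}\label{nilpotent}

Here the graph is again arbitrary. Choose signs with $\epsilon(\bar h)=-\epsilon(h)$, and use the trace pairing with these signs to identify $T^*\E_\Omega(V)$ with $\E(V)$. A point $X\in\E(V)$ is \emph{nilpotent} if all sufficiently long paths act by zero. Equivalently, it has an invariant flag of some type $w$. Lusztig's variety $\mathbf\Lambda_V$ consists of the nilpotent $X$ with $\sum_{h''=j}\epsilon(h)X_hX_{\bar h}=0$ for all $j$. Its irreducible components are stable under change of basis in $V$.

For a component $Y$, let $\e_j(Y)$ and $\e_j^*(Y)$ be the minima of $\e_j$ and $\e_j^*$ on $Y$. They are attained on dense open subsets. For $X\in\mathbf\Lambda_V$, let $X^{[j]}$ be the restriction of $X$ to the invariant subspace obtained by replacing $V_j$ with $\sum_{h''=j}\operatorname{im}X_h$. Since there are no loops, $\e_j(X^{[j]})=0$.

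We use two published results.
\begin{enumerate}
\item[(S1)] \cite[12.3, 13.3, 13.6]{L91}. The variety $\mathbf\Lambda_V$ has pure dimension $\frac12\dim\E(V)$. Each $\SSS(P_b)$ is a union of components of $\mathbf\Lambda_V$. Every point of $\SSS(L_w)$ has an invariant flag of type $w$.
\item[(S2)] \cite[Section 5.2, Theorems 5.3.2 and 6.2.2]{KS}. There is a bijection $b\mapsto Y_b$ from the elements of $\B$ of degree $\dim V$ to the components of $\mathbf\Lambda_V$, with $\e_j(Y_b)=\e_j(b)$ and $Y_b\subset\SSS(P_b)$. It is a crystal isomorphism: if $\e_j(b)=0$, then $Y_{\tf_j^nb}$ is the closure of the set of points $X$ of Lusztig's variety with $\e_j(X)=n$ and $X^{[j]}\in Y_b$.
\end{enumerate}
We do not use the upper bound on $\SSS(P_b)$ printed in \cite[6.2.2]{KS}, which needs the correction in \cite[Remark 4.27]{Sch}. The following lemma is known, and we include a short proof.

\begin{lem}\label{star}
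Every $X\in\SSS(P_b)$ satisfies $\e_j(X)\geq\e_j(b)$ and $\e_j^*(X)\geq\e_j^*(b)$. Moreover, $\e_j^*(Y_b)=\e_j^*(b)$.
\end{lem}

\begin{proof}
Suppose $n=\e_j^*(b)>0$. Then $b$ is a linear combination of monomials $\theta_w$ with $w$ ending in $(j,n)$, so $P_b$ occurs in one such $L_w$. By (S1), $X$ has an invariant flag of type $w$. The last nonzero member of the flag is an $n$-dimensional subspace of $V_j$ killed by $X$. Thus $\e_j^*(X)\geq n$. The same argument with the first step of the flag treats $\e_j$.

The transposition $(X_h)\mapsto({}^tX_{\bar h})$ permutes the components of $\mathbf\Lambda_V$ and exchanges $\e_j$ with $\e_j^*$. The map $*$ does the same on $\B$. Summing over all $b$ of degree $\dim V$, we get
\[
\sum_b\e_j^*(Y_b)=\sum_b\e_j(Y_b)=\sum_b\e_j(b)=\sum_b\e_j^*(b).
\]
Since $Y_b\subset\SSS(P_b)$, we have $\e_j^*(Y_b)\geq\e_j^*(b)$ for each $b$. Hence equality holds for each $b$.
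\end{proof}

\subsection{Tensor product varieties}

We return to the setting of Section \ref{framed}. For a graded subspace $U\subset V$, let $\overline U$ be the $x$-invariant subspace it generates. The variety $\mathbf\Pi_{V,\Db}$ of \cite{Li} consists of the nilpotent $(x,p,q)\in\E(V,D)$ such that
\begin{gather}
\sum_{h''=i}\epsilon(h)x_hx_{\bar h}-p_iq_i=0\qquad(i\in I),\label{moment}\\
\overline{p(\check D^{a-1})}\subset q^{-1}(\check D^a)\quad(1\leq a<N),\qquad p(\check D^{N-1})=0.\label{tensor}
\end{gather}
We extend $\epsilon$ to $\hat\Gamma$ by giving the sign $-1$ to the arrows leaving the $o_a$.

\begin{lem}\label{flags}
The variety $\mathbf\Pi_{V,\Db}$ is the set of points of $\hat{\mathbf\Lambda}_{\hat V}$ that have an invariant flag of admissible type. Consequently $\SSS(P)\subset\mathbf\Pi_{V,\Db}$ for all $P\in\mathcal P_{V,\Db}$.
\end{lem}

\begin{proof}
Condition \eqref{tensor} holds if and only if there are $x$-invariant graded subspaces $V\supset U_1\supset\cdots\supset U_N=0$ with
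\[
p(\check D^{a-1})\subset U_a\subset q^{-1}(\check D^a)\qquad(1\leq a\leq N).
\]
For the forward implication, take $U_a=\overline{p(\check D^{a-1})}$. The displayed inclusions say exactly that $U_a\oplus\check D^{a-1}$ and $U_a\oplus\check D^a$ are $X$-invariant.

If $x$ is nilpotent, this chain of subspaces refines to an invariant flag of some type $\underline{\mathbf a}$. Conversely, such a flag supplies the $U_a$ and makes $X$ nilpotent, both on $V\oplus D$ and on $\hat V$.

The equations \eqref{moment} are those of $\hat{\mathbf\Lambda}_{\hat V}$ at the vertices of $I$. The equation at $o_a$ is automatic, because each of its terms is a nilpotent endomorphism of a line. This proves the first assertion. The second follows from it and (S1).
\end{proof}

The next theorem is part (2). For $P=P_b$ we write $Y_P=Y_b$.

\begin{thm}\label{main-Y}
The map $P\mapsto Y_P$ is a bijection from $\mathcal P_{V,\Db}$ onto the set of irreducible components of $\mathbf\Pi_{V,\Db}$. For every $i\in I$ we have $\e_i(Y_P)=\e_i(P)$ and
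\[
Y_P\subset\SSS(P)\subset\bigcup_{P'\in\mathcal P_{V,\Db},\ \e_i(P')\geq\e_i(P)}Y_{P'}.
\]
\end{thm}

\begin{proof}
By (S2) and Lemma \ref{flags}, the $Y_P$ are distinct components of $\hat{\mathbf\Lambda}_{\hat V}$ contained in $\mathbf\Pi_{V,\Db}$. We show that they cover it.

Put $\K_a=\f\theta_{o_a}\cdots\f\theta_{o_N}$ and $\K_{N+1}=\mathbb Q(v)$. By Proposition \ref{iterate}, each $\K_a$ is spanned by part of $\hat\B$. Let $X$ be a point of any Lusztig variety of $\hat\Gamma$ with an invariant flag of type $w_ao_a\cdots w_No_N$, where $w_a,\dots,w_N$ are words in $I$. We claim that $X\in Y_b$ for some $b\in\K_a\cap\hat\B$.

We use induction on the total dimension. For the empty word, $a=N+1$ and $b=1$. Otherwise let $j$ be the first vertex of the word, so that $n=\e_j(X)>0$. Intersect the flag with the underlying space of $X^{[j]}$. This changes only the steps at $j$. If $j\in I$, the new type has the same form as before. If $j=o_a$, then $n=1$ and the new type is $w_{a+1}o_{a+1}\cdots w_No_N$.

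By induction $X^{[j]}\in Y_c$, where $c\in\K_a$ in the first case and $c\in\K_{a+1}$ in the second. In both cases $\theta_j^{(n)}c\in\K_a$. Since $\e_j(X^{[j]})=0$, we have $\e_j(c)=0$. By (C2), $b=\tf_j^nc$ occurs in $\theta_j^{(n)}c$, so $b\in\K_a$. By (S2), $X\in Y_b$. This proves the claim.

The case $a=1$, with Lemma \ref{flags} and \eqref{P}, gives the bijection. By (S1) and Lemma \ref{flags}, $\SSS(P)$ is then a union of components $Y_{P'}$ with $P'\in\mathcal P_{V,\Db}$. The assertions about $\e_i$ follow from (L3), (S2) and Lemma \ref{star}.
\end{proof}

\begin{rem}
It follows that $\mathbf\Pi_{V,\Db}$ has pure dimension $\frac12\dim\E(V,D)$, and that its components, as $V$ varies, form the crystal \eqref{crystal}. These facts are inputs to the proof in \cite{Li}, and here they are consequences.
\end{rem}

\subsection{Stability conditions}

A point $X\in\mathbf\Pi_{V,\Db}$ is \emph{stable} if $\e_i^*(X)=0$ for all $i\in I$, that is, if each map $q_i\oplus\bigoplus_{h'=i}x_h$ is injective. Let $\mathcal M_{V,\Db}\subset\mathcal Q_{V,\Db}$ be the full subcategory of complexes satisfying the \emph{global condition}: the singular support contains no stable point. It remains to prove part (4).

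\begin{thm}\label{main-S}
The subcategories $\mathcal N_{V,\Db}$ and $\mathcal M_{V,\Db}$ are equal.
\end{thm}

\begin{proof}
Both conditions can be tested on simple summands, so let $P_b\in\mathcal P_{V,\Db}$.

If $P_b\in\mathcal N_{V,\Db}$, then $\e_i^*(b)>0$ for some $i\in I$, by \eqref{local}. By Lemma \ref{star}, no point of $\SSS(P_b)$ is stable.

If $P_b\notin\mathcal N_{V,\Db}$, then $\e_i^*(Y_b)=\e_i^*(b)=0$ for every $i\in I$, by \eqref{local} and Lemma \ref{star}. Since $Y_b$ is irreducible, all these $\e_i^*$ vanish at a general point of $Y_b$. That point lies in $\SSS(P_b)\subset\mathbf\Pi_{V,\Db}$ and is stable.
\end{proof}

\end{document}
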